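\documentclass[pre,preprint,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Exact Stretched-Exponential Rotational Relaxation:\\
An Equilibrium Nested-Rotator Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the rotational correlation functions of an
isotropic molecule can obey the Kohlrausch-Williams-Watts law
$\Phi_l(t)=\exp(-a_lt^{\alpha})$, $0<\alpha<1$, exactly, at all
times and all ranks $l$, in a stationary state. This is possible if
and only if the $a_l$ are the rates of a Debye diffusion combined
with rotational jumps. For every such sequence we construct a
time-reversible and mixing motion and obtain all its multi-time
correlation functions in closed form. The ratio $\tau_1/\tau_2$
takes every value from $(3/5)^{1/\alpha}$ to $3^{1/\alpha}$. Values
above 3 cannot be reached by fractional Fokker-Planck equations with
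exact stretched-exponential decay, or by stationary fluctuating-rate
models.
\end{abstract}

\maketitle

The simplest law of relaxation is the Debye exponential
\cite{debye},
\begin{equation}
\Phi(t)=\exp(-t/\tau),\qquad t\ge0. \label{debye}
\end{equation}
Glasses, polymers and other disordered materials relax more slowly.
Their data are usually fitted by the Kohlrausch-Williams-Watts (KWW)
law \cite{kww},
\begin{equation}
\Phi(t)=\exp\left[-(t/\tau)^{\alpha}\right] \label{kww}
\end{equation}
with $0<\alpha<1$, or by a power law
\begin{equation}
\Phi(t)=(1+t/\tau)^{-p} \label{power}
\end{equation}
with $p>0$. A rotating molecule has one relaxation function $\Phi_l$
for each Legendre rank $l$. Dielectric spectroscopy probes $l=1$,
and light scattering and magnetic resonance probe $l=2$. A theory of
Eq.~(\ref{kww}) should therefore derive all ranks from one motion,
and in equilibrium this motion must be stationary.

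Debye obtained Eq.~(\ref{debye}) for fixed-axis rotators and for
rotators in space, and Ivanov extended the theory to finite jumps
\cite{ivanov}. Coffey, Kalmykov and Titov \cite{coffey} and
Ayd{\i}ner \cite{aydiner} used a fractional Fokker-Planck equation
(FFPE), for which Ref.~\cite{aydiner} gives the Mittag-Leffler decay
\begin{equation}
\Phi_l(t)=E_{\alpha}\left[-d_{\alpha}l(l+1)t^{\alpha}\right].
\label{ml}
\end{equation}
Jumps were added in Ref.~\cite{seki}. However, Eq.~(\ref{ml}) agrees
with the KWW law only at short times, and the underlying random walk
ages \cite{barkai}. A memory kernel can be tuned to give
Eq.~(\ref{kww}) for one relaxation function \cite{gorska}, but we
shall see that it then fails at the other ranks. A diffusion
constant proportional to $t^{\alpha-1}$ \cite{lim} gives the KWW law
at all ranks but is not stationary. A frozen stable distribution of
rates \cite{pollard} also gives it but is not ergodic. For a
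fixed-axis rotator these difficulties are absent, because an angle
in fractional Brownian motion \cite{mvn} yields Eq.~(\ref{kww})
exactly \cite{gomez,karmakar}. That calculation fails in space,
where rotations do not commute. Even an Ornstein-Uhlenbeck angular
velocity does not appear to allow an exact solution
\cite{wilkinson}. Rotations driven by fractional Gaussian noise were
constructed for $\alpha>1/2$ in Ref.~\cite{baudoin}, and an
exponential lift covering all exponents was considered in
Ref.~\cite{cont}. We know of no exact KWW law for either.

The aim of this work is to find all the families of KWW functions
that an isotropic molecule can have in equilibrium, and to realize
each of them by an exactly solvable ergodic motion.

Several of our tools are borrowed. Chains of independent internal
rotations go back to Wallach \cite{wallach}. The diffusive part of
our limit is a version of the heat kernel measure on groups of paths
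\cite{malliavin,driver}. The random time intervals used for the
jumps come from real-valued constructions
\cite{takenaka,pulses,trawl}, and related noncommutative products
occur in holonomy fields \cite{levy}. To our knowledge, the
classification, the multi-time formula with jumps, the mixing
property and the separation from the earlier models are new.

Let $R(t)\in SO(3)$ be the orientation of the molecule and
$\mathbf u(t)=R(t)\hat{\mathbf z}$ its axis. We call $R$ an
\emph{equilibrium motion} if it is stationary and isotropic.
Isotropic means that its law is unchanged under $R(t)\to UR(t)V$ for
fixed rotations $U$ and $V$, as in the models of Debye and Ivanov.
Let $\varphi_t\in[0,\pi]$ be the angle of the rotation
$R(0)^{-1}R(t)$, and let $\mathcal D^{l}$ be the Wigner matrices. By
isotropy and Schur's lemma,
$\langle\mathcal D^{l}(R(0)^{-1}R(t))\rangle$ is a multiple of the
identity. Its $00$ element thus equals its normalized trace,
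\begin{equation}
\Phi_l(t)=\left\langle P_l(\mathbf u(0)\cdot\mathbf u(t))\right\rangle
=\langle\chi_l(\varphi_t)\rangle,\qquad
\chi_l(\varphi)=\frac{1}{2l+1}\sum_{m=-l}^{l}\cos m\varphi .
\label{char}
\end{equation}

We first find a necessary condition. Suppose that
$\Phi_l(t)=\exp(-a_lt^{\alpha_l})$ with $a_l,\alpha_l>0$ for all
$l\ge1$. The function
\begin{equation}
q_l(\varphi)=\frac{1-\chi_l(\varphi)}{1-\chi_1(\varphi)},\qquad
q_l(0)=\frac{l(l+1)}{2},
\end{equation}
is continuous and strictly positive on $[0,\pi]$. Hence
$(1-\Phi_l)/(1-\Phi_1)$ stays between two positive constants as
$t\to0$, and all the $\alpha_l$ have a common value $\alpha$. The
measures
\begin{equation}
\rho_t(d\varphi)=t^{-\alpha}\left[1-\chi_1(\varphi)\right]
\mathrm{Prob}(\varphi_t\in d\varphi)
\end{equation}
satisfy $\int q_l\,d\rho_t=t^{-\alpha}[1-\Phi_l(t)]\to a_l$. In
particular their masses tend to $a_1$. Since $[0,\pi]$ is compact,
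they converge weakly to a measure $\rho$ along some sequence
$t\to0$, and $a_l=\int q_l\,d\rho$. Put $\kappa=\rho(\{0\})/2$, and
$\nu=\rho/(1-\chi_1)$ on $(0,\pi]$. Then
\begin{equation}
a_l=\kappa\,l(l+1)+b_l,\qquad
b_l=\int_{(0,\pi]}\left[1-\chi_l(\varphi)\right]\nu(d\varphi),
\label{hunt}
\end{equation}
where $\kappa\ge0$, $\nu\ge0$, $\int\varphi^2\,d\nu<\infty$, and
$\kappa$ and $\nu$ do not both vanish. These are the rates of an
isotropic Markovian rotation \cite{hunt,ivanov} with diffusion
constant $\kappa$ and jump measure $\nu$.

The main task is the converse. Given Eq.~(\ref{hunt}), we shall
construct an equilibrium motion with $\Phi_l=\exp[-a_l\Lambda(t)]$,
where $\Lambda$ is an even function, in two cases:
\begin{itemize}
\item[(a)] $\Lambda$ is continuous, concave, increasing and
unbounded on $[0,\infty)$, $\Lambda(0)=0$, and $\nu$ is arbitrary;
\item[(b)] $\Lambda(t)=|t|^{\alpha}$ with $1<\alpha<2$, and $\nu=0$.
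\end{itemize}
The KWW law belongs to case (a). Case (b) covers compressed
exponentials.

In case (a) put $c=\Lambda'(\infty)$ and define a positive measure
$\sigma$ by $\sigma((r,\infty))=\Lambda'(r)-c$, where $\Lambda'$ is
the right derivative. Integration gives
\begin{equation}
\Lambda(t)=c|t|+\int_0^{\infty}\min(|t|,r)\,\sigma(dr).
\label{polya}
\end{equation}
For the KWW law, $c=0$ and
$\sigma(dr)=\alpha(1-\alpha)r^{\alpha-2}dr$. Let $\mu$ be the
measure on time intervals $I$ that gives weight
$\frac12dx\,\sigma(dr)$ to $[x,x+r)$ and weight $c\,dx$ to
$[x,\infty)$. It is invariant under time shifts. The values of $x$
for which $[x,x+r)$ contains exactly one of two times $s,t$ form a
set of length $2\min(|t-s|,r)$. Therefore
\begin{equation}
\mu\{I:\ I\text{ contains exactly one of }s,t\}=\Lambda(t-s).
\label{cut}
\end{equation}
In both cases there is a centered Gaussian process $X$ with
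\begin{equation}
\langle X(s)X(t)\rangle=\Lambda(s)+\Lambda(t)-\Lambda(t-s).
\label{cov}
\end{equation}
In case (b) it is fractional Brownian motion \cite{mvn}. In case (a)
it is the integral of $\sqrt2\,[1_I(t)-1_I(0)]$ against a white
noise of intensity $\mu$, where $1_I$ is the indicator of $I$.

Now imagine the molecule held in a cage, this cage held in a second
one, and so on. Each cage turns relative to the next about fixed
random axes. With $g(\varphi,\mathbf e)$ the rotation by $\varphi$
about $\mathbf e$, one level of an $N$-level nest moves as
\begin{equation}
h(t)=g\left(\sqrt{3\kappa/N}\,X(t),\mathbf e\right)
g\left(\varphi\,1_I(t),\mathbf e'\right). \label{level}
\end{equation}
The first factor is a Gaussian fixed-axis rotator. The second is a
jump through $\varphi$ that is made at the beginning of $I$ and
undone at its end; it is omitted if $\nu=0$. The axes $\mathbf e$
and $\mathbf e'$ are uniform on the sphere, and $X$, $\mathbf e$,
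$\mathbf e'$ and the pair $(I,\varphi)$ are independent. To specify
the law of this pair, choose sets $\mathcal E_N$ that increase to
the set of all pairs and satisfy
$(\mu\times\nu)(\mathcal E_N)\le N$. This is possible because $\mu$
and $\nu$ are $\sigma$-finite. The pair has distribution
$(\mu\times\nu)/N$ on $\mathcal E_N$, and $\varphi=0$ with the
remaining probability. The orientation of the molecule is
\begin{equation}
R_N(t)=R_0\,h_1(t)h_2(t)\cdots h_N(t), \label{nest}
\end{equation}
where the $h_i$ are independent copies of $h$ and $R_0$ is an
independent uniform rotation.

Fix times $t_1,\dots,t_n$ and ranks $l_1,\dots,l_n\ge0$, and
consider the correlation matrix
\begin{equation}
M_N=\left\langle\mathcal D^{l_1}(R_N(t_1))\otimes\cdots\otimes
\mathcal D^{l_n}(R_N(t_n))\right\rangle .
\end{equation}
Let $\mathbf J_j$ be the angular momentum matrices acting on the
$j$th factor. For $S\subset\{1,\dots,n\}$ write
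$\mathbf J_S=\sum_{j\in S}\mathbf J_j$, and let $\mathbf J$ be the
sum over all $j$. The average over $R_0$ gives the projector $\Pi$
on the singlet space, where $\mathbf J=0$. By independence,
\begin{equation}
M_N=\Pi\,(F_NG_N)^N, \label{prod}
\end{equation}
where $F_N$ and $G_N$ are the corresponding averages for the two
factors in Eq.~(\ref{level}). Both commute with $\mathbf J$, because
the axes are uniform. We may therefore work in the singlet space.

For the first factor put $\mathbf Y=\sum_jX(t_j)\mathbf J_j$. A
Taylor expansion with $\langle e_ae_b\rangle=\delta_{ab}/3$ gives
\begin{equation}
F_N=\left\langle\exp\left(-i\sqrt{3\kappa/N}\,
\mathbf e\cdot\mathbf Y\right)\right\rangle
=1-\frac{\kappa}{2N}\langle\mathbf Y\cdot\mathbf Y\rangle
+O(N^{-3/2}). \label{F}
\end{equation}
The remainder is controlled by the third absolute moments of $X$,
since the exponential is unitary. By Eq.~(\ref{cov}),
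\begin{equation}
\frac12\langle\mathbf Y\cdot\mathbf Y\rangle
=\sum_j\Lambda(t_j)\,\mathbf J_j\cdot\mathbf J
-\sum_{j<k}\Lambda(t_j-t_k)\,\mathbf J_j\cdot\mathbf J_k .
\label{YY}
\end{equation}
Only the first sum depends on the origin of time, and it vanishes on
singlets.

For the second factor let $S=\{j:t_j\in I\}$. By Schur's lemma, the
average of $\exp(-i\varphi\,\mathbf e'\cdot\mathbf J_S)$ over
$\mathbf e'$ equals $\chi_L(\varphi)$ on the subspace where
$\mathbf J_S^2=L(L+1)$. On singlets it is the identity if $S$ is
empty or contains all indices. Every other $S$ has a weight
\begin{equation}
w_S=\mu\{I:\ t_j\in I\text{ precisely for }j\in S\},
\end{equation}
which is finite by Eq.~(\ref{cut}). Let $b(\mathbf J_S)$ be the
operator equal to $b_L$ where $\mathbf J_S^2=L(L+1)$. Since
$1-\chi_L\ge0$, monotone convergence gives
\begin{equation}
N(1-G_N)\to\sum_Sw_S\,b(\mathbf J_S) \label{G}
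\end{equation}
on singlets. Here and below the sum runs over nonempty proper
subsets.

If Eqs.~(\ref{F}), (\ref{YY}) and (\ref{G}) are inserted in
Eq.~(\ref{prod}), we obtain
\begin{equation}
\lim_{N\to\infty}M_N=e^{-H}\Pi,\qquad
H=-\kappa\sum_{j<k}\Lambda(t_j-t_k)\,\mathbf J_j\cdot\mathbf J_k
+\sum_Sw_S\,b(\mathbf J_S). \label{main}
\end{equation}
Both parts of $H$ are Hermitian and nonnegative on singlets. By the
Peter-Weyl theorem, products of Wigner matrix elements span a dense
subspace of the continuous functions on the compact space $SO(3)^n$.
Hence the joint law of $R_N(t_1),\dots,R_N(t_n)$ converges to a
probability law. These limits are consistent, because the laws for
each $N$ are. By Kolmogorov's extension theorem they define a
process $R(t)$, and Eq.~(\ref{main}) gives all its correlation
functions.

This process is stationary, since $H$ depends only on time
differences. It is isotropic, since a common rotation acts trivially
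on either side of $\Pi e^{-H}\Pi$. It is also time-reversible.
Reflection of time preserves the weight of bounded intervals and
turns half-lines into complements of half-lines, which replaces $S$
by its complement $S^c$. This has no effect, because
$\mathbf J_S^2-\mathbf J_{S^c}^2
=(\mathbf J_S-\mathbf J_{S^c})\cdot\mathbf J$ implies
\begin{equation}
b(\mathbf J_S)=b(\mathbf J_{S^c})\quad\text{on singlets}.
\label{compl}
\end{equation}

For $n=2$ and $l_1=l_2=l$ there is one singlet. On it
$\mathbf J_1\cdot\mathbf J_2=-l(l+1)$, while
$w_{\{1\}}+w_{\{2\}}=\Lambda(t_1-t_2)$. Thus
$H=a_l\Lambda(t_1-t_2)$. The average of
$P_l(\mathbf u(t_1)\cdot\mathbf u(t_2))$ is linear in the
correlation matrix. It equals 1 when this matrix is $\Pi$, which
describes two identical uniform orientations. Hence
\begin{equation}
\Phi_l(t)=\exp\left[-a_l\Lambda(t)\right] \label{two}
\end{equation}
for all $l$ and $t$. In particular, $R(t)$ is continuous in
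probability.

It remains to prove that the motion is mixing, and hence ergodic.
Divide the indices into two groups, with times $t_j$ for $j\in A$
and $T+t_k$ for $k\in B$, and let $T\to\infty$. Let $H_A,\Pi_A$ and
$H_B,\Pi_B$ refer to the separate groups, and put
$Q=\Pi_A\otimes\Pi_B$. On singlets we have
$\mathbf J_A^2=\mathbf J_B^2=-\mathbf J_A\cdot\mathbf J_B$. This
operator vanishes on the range of $Q$ and is at least 2 on its
orthogonal complement.

In the diffusive part of $H$, the terms within one group commute
with $Q$ and do not depend on $T$. In the cross terms we write
\begin{equation}
\Lambda(T+t_k-t_j)=\Lambda(T)+x_j+y_k+\epsilon_{jk},
\end{equation}
with $x_j=\Lambda(T-t_j)-\Lambda(T)$ and
$y_k=\Lambda(T+t_k)-\Lambda(T)$. In case (a),
$\Lambda(T+s)-\Lambda(T)\to cs$, so $x_j$ and $y_k$ are bounded and
$\epsilon_{jk}\to0$. In case (b), $x_j$ and $y_k$ are
$O(T^{\alpha-1})$ and $\epsilon_{jk}=O(T^{\alpha-2})$. Up to $o(1)$,
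the cross terms therefore add up to
\begin{equation}
\kappa\Lambda(T)\,\mathbf J_A^2
-\kappa\sum_{j\in A}x_j\,\mathbf J_j\cdot\mathbf J_B
-\kappa\sum_{k\in B}y_k\,\mathbf J_k\cdot\mathbf J_A .
\end{equation}
This Hermitian operator vanishes on the range of $Q$, so it commutes
with $Q$. On the complement it is at least
$\kappa\Lambda(T)[2-o(1)]$.

In the jump part, say that $I$ splits a group if it contains some
but not all of its times. An interval that splits both groups begins
within the span of $A$ and has a finite length of at least
$T-\mathrm{const}$. The weight of such intervals tends to zero,
because $\sigma((r,\infty))\to0$. An interval that splits only $A$
has $S=S'$ or $S=S'\cup B$, with $S'\subset A$. By
Eq.~(\ref{compl}) it contributes $b(\mathbf J_{S'})$ or
$b(\mathbf J_{A\setminus S'})$. These operators are nonnegative,
commute with $Q$ and coincide on its range. There such intervals add
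up to the jump part of $H_A$, up to $o(1)$. The same holds for $B$.
The intervals that split neither group contribute
$(w_A+w_B)\,b(\mathbf J_A)$, which vanishes on the range of $Q$.
Splitting intervals have bounded total weight, so Eq.~(\ref{cut})
gives $w_A+w_B\ge\Lambda(T)-\mathrm{const}$. Moreover $b_L>0$ for
all $L\ge1$ if $\nu\ne0$, and only finitely many $L$ occur.

Consequently $H=H'+o(1)$, where $H'$ commutes with $Q$, equals
$H_A+H_B$ on the range of $Q$, and has eigenvalues tending to
$+\infty$ on the complement. Since $H\ge0$, Duhamel's formula gives
$\|e^{-H}-e^{-H'}\|\le\|H-H'\|\,e^{\|H-H'\|}\to0$. Hence
\begin{equation}
e^{-H}\Pi\to e^{-H_A}\Pi_A\otimes e^{-H_B}\Pi_B .
\end{equation}
All correlation functions thus factorize. Products of Wigner matrix
elements span a dense subspace of the square-integrable functionals
of the motion, so the motion is mixing.

Taking $\Lambda(t)=|t|^{\alpha}$, we arrive at the main result.
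\emph{Let $0<\alpha<1$ and $a_l>0$. An equilibrium motion with}
\begin{equation}
\Phi_l(t)=\exp(-a_lt^{\alpha})\qquad
\text{\emph{for all $t\ge0$ and all $l\ge1$}} \label{result}
\end{equation}
\emph{exists if and only if the $a_l$ have the form (\ref{hunt}). It
can then be chosen time-reversible and mixing, with the correlation
functions (\ref{main}). If all ranks obey KWW laws, the exponent
cannot depend on the rank.}

For $\nu=0$ this is a stretched Debye theory,
\begin{equation}
\Phi_l(t)=\exp\left[-\kappa\,l(l+1)t^{\alpha}\right]. \label{sd}
\end{equation}
With $\kappa=d_{\alpha}/\Gamma(1+\alpha)$, it is the expression that
Ref.~\cite{aydiner} obtains as a short-time approximation. Here it
holds at all times and from every time origin, for any
$0<\alpha<2$. The rotation $R(0)^{-1}R(t)$ is distributed as an
ordinary rotational Brownian motion at time $t^{\alpha}$, so
$\langle\varphi_t^{2k}\rangle=O(t^{k\alpha})$ for every $k$. By
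Kolmogorov's criterion the trajectories can be taken continuous.

The result also fixes the possible relaxation times
$\tau_l=a_l^{-1/\alpha}$. The ratio $a_2/a_1$ is the average of
$q_2(\varphi)=\frac35(3+2\cos\varphi)$ with respect to the
probability measure $\rho/a_1$, which is arbitrary. Therefore
\begin{equation}
(3/5)^{1/\alpha}\le\tau_1/\tau_2\le3^{1/\alpha}, \label{ratio}
\end{equation}
and every value in this interval occurs. The upper end is reached by
Eq.~(\ref{sd}). For $\alpha=1/2$ it is 9, compared with the Debye
value 3.

We now show that the two usual generalizations of the Debye theory
do not give these results. The first is the memory equation, whose
Laplace transform is
\begin{equation}
1/\tilde\Phi_l(s)-s=\lambda_l\,\tilde K(s) \label{mem}
\end{equation}
with a kernel $K$ that does not depend on $l$. It includes the FFPE,
for which $\tilde K=s^{1-\alpha}$, and random walks with independent
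jumps and waiting times. For $\Phi_l=\exp(-a_lt^{\alpha})$, the left
side behaves as $a_l\Gamma(1+\alpha)s^{1-\alpha}$ for $s\to\infty$
and tends to $a_l^{1/\alpha}/\Gamma(1+1/\alpha)$ for $s\to0$.
Suppose that two ranks with $\lambda_l\ne\lambda_{l'}$ both have
this form. The first limit forces a common exponent, and the two
limits give
\begin{equation}
\lambda_l/\lambda_{l'}=a_l/a_{l'}=(a_l/a_{l'})^{1/\alpha}.
\end{equation}
Hence $\alpha=1$. No such kernel gives an exact KWW law at two ranks
with different rates.

In the second generalization the rotation is Markovian, but its
rates $k_l(t)$, of the form (\ref{hunt}), are controlled by a
stationary environment \cite{exchange}. Frozen disorder is a special
case. Then $\Phi_l(t)=\langle\exp(-\int_0^tk_l\,dt')\rangle$, and
$k_2\le3k_1$ because $q_2\le3$. Put $Z(t)=\int_0^tk_1\,dt'$. The
function $f(x)=3e^{-3|x|}-e^{-|x|}$ has the nonnegative Fourier
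transform $16\omega^2/[(1+\omega^2)(9+\omega^2)]$. Hence
$\int_0^T\!\int_0^Tf(Z(t)-Z(s))\,ds\,dt\ge0$ for every history of
the environment. Averaging and using stationarity, we find
\begin{equation}
\int_0^T\left(1-\frac tT\right)\Phi_1\,dt
\le3\int_0^T\left(1-\frac tT\right)\langle e^{-3Z(t)}\rangle\,dt
\le3\int_0^{\infty}\Phi_2\,dt .
\end{equation}
For KWW functions with a common exponent, the limit $T\to\infty$
gives $\tau_1\le3\tau_2$. The range
$3<\tau_1/\tau_2\le3^{1/\alpha}$ of Eq.~(\ref{ratio}) is therefore
closed to all such models, whatever the distribution of rates and
the law of their exchange.

The present motion can be tested by a three-time measurement. For
$n=3$ and $\{i,j,k\}=\{1,2,3\}$, singlets satisfy
$2\mathbf J_j\cdot\mathbf J_k
=\mathbf J_i^2-\mathbf J_j^2-\mathbf J_k^2$. Together with
Eqs.~(\ref{cut}) and (\ref{compl}), this reduces $H$ to the number
\begin{equation}
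H=\frac12\sum_{i=1}^{3}a_{l_i}
\left[\Lambda(t_i-t_j)+\Lambda(t_i-t_k)-\Lambda(t_j-t_k)\right],
\end{equation}
where $a_0=0$. Write $\mathbf u_1,\mathbf u_2,\mathbf u_3$ for the
axis at times $0$, $t$, $t+t'$. The product
$(\mathbf u_1\cdot\mathbf u_2)(\mathbf u_2\cdot\mathbf u_3)$ is a
sum of two terms, with ranks $(1,0,1)$ and $(1,2,1)$. At equal times
they have the values $1/3$ and $2/3$. Hence
\begin{equation}
\left\langle(\mathbf u_1\cdot\mathbf u_2)
(\mathbf u_2\cdot\mathbf u_3)\right\rangle
=\frac{\Phi_1(t+t')}{3}\left[1+2
\sqrt{\frac{\Phi_2(t)\Phi_2(t')}{\Phi_2(t+t')}}\,\right],
\label{three}
\end{equation}
which contains no adjustable parameter.

Other relaxation patterns follow from Eq.~(\ref{two}). The choice
$\Lambda=\ln(1+|t|/\tau)$ gives Eq.~(\ref{power}) exactly at every
rank, with $p=a_l$. More generally, let $\Phi$ be any positive
mixture of decaying exponentials with $\Phi(0)=1$. It is log-convex
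by the Cauchy-Schwarz inequality, so $\Lambda=-\ln\Phi$ belongs to
case (a). With $a_1=1$ we obtain a mixing equilibrium motion with
$\Phi_1=\Phi$ and $\Phi_l=\Phi^{a_l}$. The FFPE result is recovered
as well. For $0<\alpha<1$ one has
$E_{\alpha}(-x)=\langle e^{-xy}\rangle$ with a positive random
variable $y$ \cite{pollard}. A frozen random constant
$\kappa=d_{\alpha}y$ in Eq.~(\ref{sd}) then gives Eq.~(\ref{ml}) at
all ranks. This mixture is not ergodic, but it does not age.

We have assumed an isotropic molecule and no external field. The
nest (\ref{nest}) is a stochastic model and has not been derived
from a molecular Hamiltonian. The two-time functions need not
determine the motion, so Eq.~(\ref{three}) tests this model, whereas
Eqs.~(\ref{hunt}) and (\ref{ratio}) hold for every equilibrium
motion that obeys Eq.~(\ref{result}). When jumps are present, a KWW
law valid down to $t=0$ involves an infinite rate of very brief
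excursions. The choice
$\Lambda=(|t|+t_0)^{\alpha}-t_0^{\alpha}$, which also belongs to
case (a), introduces a microscopic cutoff. For $\alpha>1$ we have
treated only the diffusive case.

In summary, an exact KWW law at all ranks is compatible with
stationarity, time reversal and ergodicity in three dimensions. The
allowed rank dependences of the coefficients $a_l$ are precisely
those of Markovian rotation. Each of them is realized by a limit of
nested fixed-axis rotators whose correlation functions of every
order are known in closed form.

\end{document}
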